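# Lower-Critical Dimension Four for the Random-Field Heisenberg Model on Hierarchical Lattices: Rigorous Renormalization-Group Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random-field Heisenberg model, and its extension to any number $n\ge2$ of spin components, is studied on all diamond hierarchical lattices without truncating the renormalization-group recursion. For every dimension $d>4$, integer or not, we prove that low temperatures and weak fields flow to the ferromagnetic sink, with stiffness exponent $d-2$ and long-range order. For every $d\le4$, we prove that the magnetization of the spins surviving the first decimation vanishes at all temperatures and all non-zero random fields. The lower-critical dimension is thus exactly 4, which corrects the reported value 2 and the reentrant ferromagnetism reported below it.

## I. Continuous Spins, Random Fields, and the Imry-Ma Dimension

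Twisting a continuous-spin ferromagnet over a length $L$ costs an energy $L^{d-2}$, while a random field offers a gain $L^{d/2}$. Imry and Ma [1] therefore predicted the lower-critical dimension $d_c=4$. On hypercubic lattices, Aizenman and Wehr [2] proved the absence of order for $d\le4$, and Dario, Harel, and Peled [3] obtained rates for Gaussian fields. Proving that order survives above $d_c$ requires control of rare regions at all scales, as was achieved for Ising spins by Bricmont and Kupiainen [4].

Hierarchical lattices [5,6] have exact recursions and allow non-integer $d$. Rigorous results on them include spin-glass order [7], but the results known to us for continuous spins in random fields are numerical or approximate, and they disagree. Akın and Berker [8] estimated $3.81<d_c<4$ for XY spins. Türkoğlu and Berker [9] reported that Heisenberg spins order for all $d>2$, with reentrance in temperature.

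Here we prove that $d_c=4$ on these lattices, for every $n\ge2$. The main step is the proof of order in all $d>4$. We show that the renormalized energies remain smooth and that the disturbance caused by a rare region dies out at larger scales. The counting of rare regions follows the multiscale scheme of von Dreifus and Klein [10], and the coupling of Gibbs measures by a common noise is an idea used by Funaki and Spohn [11]. For $d\le4$ we combine a Mermin-type inequality [12] with the Schwartz-Soffer inequality [13], adapted to fields of fixed magnitude.

## II. Exact Renormalization of Two-Spin Energies

Fix integers $b,m,n\ge2$ and put $d=1+\ln m/\ln b$. A *0-block* is a directed bond. A *$(k+1)$-block* consists of $m$ parallel *strands* between two end sites. Each strand is made of $b$ $k$-blocks, joined head to tail at $b-1$ *junctions*. A $k$-block has length $b^k$ and contains $b^{dk}$ bonds.

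The lattice is an $N$-block with free end spins. The spins are unit vectors in $\mathbb R^n$, and

$$-\beta\mathcal H=\sum_{\langle ij\rangle}\big[J(s_i\cdot s_j-1)+H_{ij}\cdot s_j\big].\tag{1}$$

The fields $H_{ij}$ are independent and uniform on the sphere of radius $H$. For $n=3$ this is the model of Ref. [9], where the bonds are also sampled independently. Thermal and disorder averages are written $\langle\cdot\rangle$ and $\mathbb E$.

Integrating out the interior of a $k$-block, with normalized measures, gives a weight $e^{-W_k(s,s')}$ for its end spins. The energy $W_{k+1}$ is the sum of $m$ independent strand energies

$$V(s,s')=-\ln\int\exp\Big[-\sum_{a=1}^bW_k^{(a)}(s_{a-1},s_a)\Big]ds_1\cdots ds_{b-1},\qquad s_0=s,\ s_b=s'.\tag{2}$$

Reference [9] expands $e^{-W_k}$ in Legendre polynomials of the angle $\gamma$ between $s$ and $s'$. However, already $W_0=J(1-\cos\gamma)-H_{ij}\cdot s'$ is not a function of $\gamma$. Weights depending only on $\gamma$ are rotation invariant in every sample, and so lack the random torque behind the Imry-Ma effect. We keep the full function $W_k$. Only its average $f_k(\gamma)=\mathbb EW_k$ is a function of $\gamma$, and this function is smooth and even.

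Let $K_k=Jb^{(d-2)k}$. Then

$$f_k''(\gamma)\le K_k.\tag{3}$$

To see this, rotate each spin, together with the fields acting on it, by $\gamma b^{-k}$ times its distance from the left end. This preserves the law of the fields and replaces the end angle by a twist $\gamma b^{-k}$ on every bond. The second derivative of the free energy is then at most $Jb^{-2k}b^{dk}$, minus a thermal variance.

**Theorem 1.** *Let $d>4$ and $\varepsilon>0$. There is $c=c(b,m,n,\varepsilon)>0$ such that, if $J\ge1/c$ and $H\le cJ/\sqrt{\ln J}$, then for all $N$ and all sites $i,j$,*

$$\mathbb E\langle s_i\cdot s_j\rangle\ge1-\varepsilon .$$

*Moreover,*

$$(1-\varepsilon)K_N(1-\cos\gamma)\le f_N(\gamma)-f_N(0)\le K_N\gamma^2/2,$$

*and $\sup|W_N-f_N|\le\varepsilon K_Nb^{-(d-4)N/4}$ with probability at least $1-1/K_N$.*

Thus the normalized weight $e^{-W_N}$ concentrates at $\gamma=0$, which is the ferromagnetic sink.

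Let $\Lambda$ be the set of interior sites that survive the first decimation. These are the interior sites carrying at least two fields. Put $M_N=|\Lambda|^{-1}\sum_{i\in\Lambda}s_i$ for $N\ge2$.

**Theorem 2.** *Let $d\le4$ and $J,H>0$. Then*

$$\mathbb E\langle|M_N|\rangle\le\begin{cases}Cb^{-\kappa N},&d<4,\\ CN^{-1/16},&d=4.\end{cases}$$

*Here $\kappa=\kappa(d)>0$, and $C$ is independent of $N$ and stays bounded as $J\to\infty$ at fixed $H/J$.*

We use three standard tools.

* *McDiarmid's inequality* [14]. If a function of $r$ independent variables changes by at most $D$ when one variable is changed, it deviates from its mean by $t$ or more with probability at most $2e^{-2t^2/rD^2}$.
* *Interpolation* [15]. On a fixed bounded convex domain, in supremum norms, $\|D^qF\|\le C(\|F\|+\|F\|^{1-q/p}\|D^pF\|^{q/p})$ for $0\le q\le p$.
* *Prékopa's theorem* [16]. If $F(t,u)$ is jointly convex on a convex set, then $-\ln\int e^{-F}du$ is convex in $t$.

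## III. Renormalization-Group Flows to the Ferromagnetic Sink in $d>4$

### A. Scales and induction hypothesis

Put

$$\lambda=b^{-(d-4)/16}<1,\qquad\theta_k=\theta\lambda^k,\qquad\Gamma_k=K_k\theta_k^2,$$

and fix an integer $p\ge4$ with $2b^2\lambda^{p-2}\le1/2$. In this section, the positive constants $C,c'$ may change from line to line and depend only on $b,m,n$. The other parameters are chosen in this order: $\delta$ small, $\eta$ small, an integer $A\ge\max(4/\eta,2p+5)$, $\theta$ small, and finally the constant $c$ of Theorem 1. In particular $J$ is large and $H\le J$, so that

$$K_k\theta_k^4\ge K_k^{1/2},\qquad b^{dk},\ Hb^{dk},\ Jm^k\le K_k^2.\tag{4}$$

A quantity bounded by $K_k^Ce^{-c'\Gamma_k}$ is called *negligible*. By (4), it is smaller than any prescribed power of $1/K_k$.

A *chart* centered at a unit vector $o$ represents a spin as $\sqrt{1-|x|^2}\,o+x$, with $x\perp o$. The image of $|x|\le r$ is the *cap* of radius $r$. For a function of two spins with coordinates $z=(x,y)$, define

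$$\|F\|_{q,k}=\theta_k^q\sup_{|x|,|y|\le\theta_k}\|D^qF\|.$$

Multilinear norms are taken with respect to $|z|=\max(|x|,|y|)$. Each estimate below is made in one arbitrary chart, which is the same at all levels.

Only $m^k$ bonds meet each end of a $k$-block. Derivatives of $W_k$ are sums of cumulants of derivatives of these bond energies. Hence, for every field configuration and each fixed $q\ge1$,

$$\|D^qW_k\|\le C_qK_k^{2q}.\tag{5}$$

The same bound holds for a strand of $k$-blocks.

Call a $k$-block *calm* if $\sup|W_k-f_k|\le K_k\theta_k^4$, the supremum being over all end spins. Call it *tame* if it is calm and $\|W_k\|_{p,k}\le\delta\Gamma_k$ in every chart.

**Lemma 1.** *A $k$-block fails to be calm with probability at most $K_k^{-(A+4)/\eta}$.*

*Proof.* Changing one field changes $W_k$ by at most $2H$. By (5), it suffices to bound $|W_k-f_k|$ by $K_k\theta_k^4/2$ on a net of mesh $K_k^{-3}$. McDiarmid's inequality bounds the failure probability by

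$$K_k^C\exp\Big[-\frac{K_k^2\theta_k^8}{8H^2b^{dk}}\Big]=K_k^C\exp\Big[-\frac{\theta^8J^2}{8H^2}\lambda^{-8k}\Big].$$

Since $J^2/H^2\ge c^{-2}\ln J$ and $\ln K_k\le C\lambda^{-8k}\ln J$, the claim follows for small $c$. ∎

Let $\delta_k=C_0\sum_{l\le k}\theta_l$, where $C_0=C_0(b,m,n)$ is fixed in Sec. III C. We take $\theta$ so small that $\delta_k\le\delta^2$ for all $k$.

**Proposition.** *For every $k$:*

(a) $f_k(\gamma)-f_k(0)\ge(1-\delta_k)K_k(1-\cos\gamma)$ *for all* $\gamma$;

(b) $f_k''(\gamma)\ge(1-\delta_k)K_k$ *for* $|\gamma|\le2\arcsin\theta_k$;

(c) *a $k$-block fails to be tame with probability at most* $K_k^{-A}$.

For $k=0$, (a) and (b) follow from $f_0=J(1-\cos\gamma)$. Every 0-block is tame, because $H\le J\theta^4$ and $\|W_0\|_{p,0}\le CJ\theta^p$. The rest of this section is the induction.

### B. One decimation

Assume (a) at level $k$, and write $K=K_k$, $\Gamma=\Gamma_k$. Consider a strand of $k$-blocks whose ends $x,y$ lie in the cap of radius $\theta_{k+1}$. The *near region* is the set where all junction spins lie in the cap of radius $(\theta_k+\theta_{k+1})/2$. Let $V^\circ$ be given by (2) with the integral restricted to this region.

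**Lemma 2.** *Suppose that all $b$ blocks satisfy $\sup|W-f_k|\le2K\theta_k^4$. Then the complement of the near region has negligible Gibbs probability. Also, $V-V^\circ$ and its derivatives up to order $p+1$ are negligible.*

*Proof.* Measure energies from $bf_k(0)$. Let the junctions lie within $K^{-1/2}$ of the equally spaced chart points between $x$ and $y$. These configurations have measure at least $K^{-C}$. By (3), their energy is at most

$$K|x-y|^2/2b+C+CK\theta_k^4 .$$

For an arbitrary configuration, let $w_a\in\mathbb R^n$ be the deviation of $s_a$ from the equally spaced points on the segment from $s$ to $s'$. Then

$$\sum_a|s_a-s_{a-1}|^2=|s-s'|^2/b+\sum_a|w_a-w_{a-1}|^2.\tag{6}$$

Outside the near region, some $|w_a|$ is at least $(1-\lambda)\theta_k/4$. By (a), and since $|s-s'|\ge|x-y|$, the energy there is at least

$$K|x-y|^2/2b+c'\Gamma-C(\delta_k+\theta_k^2)\Gamma .$$

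This proves the first claim. The near region does not depend on $z$, so by (5) differentiation costs only powers of $K$. ∎

**Lemma 3.** *Suppose that all $k$-blocks of a $(k+1)$-block are tame and satisfy $\|W\|_{p+1,k}\le X\Gamma_k$, where $X\ge1$. Then*

$$\|W_{k+1}\|_{p,k+1}\le\tfrac12\delta\Gamma_{k+1},\qquad\|W_{k+1}\|_{p+1,k+1}\le(\tfrac12X+C)\Gamma_{k+1}.$$

*Proof.* For each block put $\psi=W-f_k(0)-K|x-y|^2/2$. Calmness, (a), and (3) give $\|\psi\|_{0,k}\le\delta\Gamma$. Interpolation then gives $\|\psi\|_{q,k}\le C\delta\Gamma$ for all $q\le p$.

Measure chart lengths in units of $\theta_k$. Write the coordinates along a strand as

$$u_a=(1-a/b)x+(a/b)y+v_a,\qquad v_0=v_b=0 .$$

Choose a smooth cutoff $0\le\omega(u)\le1$, equal to 1 on the near region and supported where all junctions have $|u_a|<1$. Define

$$\Gamma\Psi(z,v)=\omega(u)\Big[\sum_{a=1}^b\psi^{(a)}(u_{a-1},u_a)+\tfrac12\sum_{a=1}^{b-1}\ln(1-\theta_k^2|u_a|^2)\Big].$$

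The logarithms come from the spherical measure. The derivatives of $\Psi$ of orders $0$ to $p$ are bounded by $C\delta$, and those of order $p+1$ by $CX$. Put $Q(v)=\frac12\sum_a|v_a-v_{a-1}|^2$ and

$$G(z)=-\Gamma^{-1}\ln\int e^{-\Gamma[Q(v)+\Psi(z,v)]}dv,\tag{7}$$

where the integral is over all $v$. Outside the near region $Q\ge c'$, while $|\Psi|\le C\delta$. As in Lemma 2, that part of the integral is negligible. Therefore $V=\Gamma[|x-y|^2/2b+G]$, up to a constant and an error that is negligible with its derivatives.

For small $\delta$, the function $Q+\Psi$ is uniformly convex in $v$. Consider the Langevin equation

$$dv=-\nabla_v(Q+\Psi)\,dt+\sqrt{2/\Gamma}\,d\mathcal B_t,$$

with the same Brownian motion $\mathcal B$ for all $z$. Solutions approach each other exponentially. Let $v_z$ be the time-zero value of the solution started at $t=-\infty$. Its law is the Gibbs measure in (7).

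The noise drops out upon differentiation in $z$:

$$\frac d{dt}D^qv=-(\nabla_v^2Q+\nabla_v^2\Psi)D^qv+\text{source}.$$

Each term of the source is a derivative of $\Psi$, of order between 2 and $q+1$, multiplied by derivatives of $v$ of order less than $q$. Induction on $q$ gives, for every realization of the noise,

$$\|D^qv_z\|\le C\delta\quad(1\le q<p),\qquad\|D^pv_z\|\le CX.\tag{8}$$

These bounds are uniform in the starting time. The same argument bounds all higher derivatives by finite constants, which justifies passing to the limit.

Let $\mathsf E$ denote the noise average. We differentiate the identity $DG=\mathsf E\,\partial_z\Psi(z,v_z)$. Apart from $\mathsf E\,\partial_z^p\Psi$, every term of $D^pG$ contains both a derivative of $\Psi$ and a derivative of $v_z$. Thus

$$D^pG=\mathsf E\,\partial_z^p\Psi+O(\delta^2).$$

At fixed $v$, the map $z\mapsto(u_{a-1},u_a)$ has derivative of norm at most 1. Hence $\|\partial_z^p\Psi\|\le b\delta+C/\Gamma$ on the near region, whose complement has negligible probability. It follows that $\|D^pG\|\le b\delta+C\delta^2$. One more differentiation gives, in the same way, $\|D^{p+1}G\|\le(b+C\delta)X+C$.

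For small $\delta$ we obtain

$$\|V\|_{p,k+1}\le2b\delta\lambda^p\Gamma,\qquad\|V\|_{p+1,k+1}\le(2bX+C)\lambda^{p+1}\Gamma .$$

Add the $m$ strands, and use $\Gamma_{k+1}=(m/b)\lambda^2\Gamma$ and $2b^2\lambda^{p-2}\le1/2$. ∎

The next lemma treats blocks that need not be tame as perturbations of tame ones.

**Lemma 4.** *In the setting of Lemma 3, change the fields in a strand so that its block energies become $W^{(a)}+B^{(a)}$, with $\sup|B^{(a)}|\le K\theta_k^4$. For $1\le q\le p$, the resulting change $B'$ of the strand energy satisfies*

$$\|B'\|_{q,k+1}\le\sqrt\lambda\sum_a\|B^{(a)}\|_{q,k}+CX^q\Big(1+\sum_a\sum_{r<q}\|B^{(a)}\|_{r,k}\Big)^q.\tag{9}$$

*Proof.* Lemma 2 applies to both strands. Since $|B^{(a)}|\le\delta\Gamma$, the extension of the integral to all $v$ is also valid for both. Up to an error negligible with its derivatives,

$$B'=-\ln\mathsf E\,e^{-Y},\qquad Y=\omega(u)\sum_aB^{(a)}(u_{a-1},u_a),$$

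where $u$ is evaluated at the point $v_z$ of the *unperturbed* strand.

Under the probability measure tilted by $e^{-Y}$, the derivative $D^qB'$ is the mean of $D^qY$ plus joint cumulants of lower derivatives of $Y$. Each cumulant is bounded by a constant times the product of the corresponding suprema. By (8) and the chain rule,

$$\|D^qY\|\le(1+C\delta)^q\sum_a\|B^{(a)}\|_{q,k}+CX\sum_a\sum_{r<q}\|B^{(a)}\|_{r,k}.$$

Passing to level $k+1$ multiplies this by $\lambda^q$. Choose $\delta$ so that $\lambda(1+C\delta)\le\sqrt\lambda$. ∎

### C. Persistence of the stiffness

Assume (a)–(c) at level $k$. We prove (b) and (a) at level $k+1$.

By (c) and (5), $\|f_k\|_{p,k}\le2\delta\Gamma$. For a tame block, $R=W-f_k$ therefore satisfies $\|R\|_{0,k}\le\theta_k^2\Gamma$ and $\|R\|_{p,k}\le\Gamma$. Since $p\ge4$, interpolation gives $\|D^2R\|\le C\theta_kK$.

In the chart, $\gamma^2$ is a quadratic form in $x-y$ whose matrix is smooth in $z$ and equals $I+O(|z|^2)$. Let $\zeta=(\xi,\xi')$ be a variation of $z$, and let $\nu$ be the unit vector along $x-y$. Then

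$$D^2(\gamma^2/2)=|\xi-\xi'|^2+O(\theta_k^2|\zeta|^2),\qquad D\gamma=\nu\cdot(\xi-\xi')+O(\theta_k^2|\zeta|),$$

$$D^2f_k=\frac{f_k'}\gamma\big[D^2(\gamma^2/2)-(D\gamma)^2\big]+f_k''(D\gamma)^2 .$$

By (b) and (3), both $f_k'/\gamma$ and $f_k''$ lie in $[(1-\delta_k)K,K]$. Every tame block thus satisfies

$$D^2W(\zeta,\zeta)\ge(1-\delta_k)K|\xi-\xi'|^2-C\theta_kK|\zeta|^2.\tag{10}$$

Take a strand of tame blocks with $x=-y=te_1$, where $e_1\perp o$ is a unit vector and $|t|\le\theta_{k+1}$. Variations $\xi_0,\dots,\xi_b$ of its spins have $\xi_b=-\xi_0$. Consequently

$$\sum_a|\xi_a|^2\le C\sum_a|\xi_a-\xi_{a-1}|^2,\qquad\sum_a|\xi_a-\xi_{a-1}|^2\ge4|\xi_0|^2/b .$$

The spherical measure contributes a bounded Hessian. By (10), the strand's total exponent minus $2(1-\delta_k-C\theta_k)Kt^2/b$ is jointly convex in $(t,u)$ on the near region. Prékopa's theorem and Lemma 2 give

$$d^2V/dt^2\ge4(1-\delta_k-C\theta_k)K/b .$$

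Strands containing a non-tame block contribute at most $CK^{4-A}$ in absolute value to the average of $d^2V/dt^2$. Adding the $m$ strands,

$$\frac{d^2}{dt^2}f_{k+1}(2\arcsin t)\ge4(1-\delta_k-C\theta_k)K_{k+1}.$$

By (3), $tf_{k+1}'(2\arcsin t)\le CK_{k+1}t^2$. The chain rule then yields $f_{k+1}''\ge(1-\delta_k-C\theta_k)K_{k+1}$. This is (b), provided that $C_0$ is large enough.

For $|\gamma|\le2\arcsin\theta_{k+1}$, (a) follows by integrating (b). For larger angles, Lemma 1 and (4) give $\mathbb E\sup|W_k-f_k|\le2K\theta_k^4$. Bounding the integral in (2) by its largest integrand, and using (a) and (6),

$$\mathbb EV(s,s')\ge bf_k(0)+(1-\delta_k)K(1-\cos\gamma)/b-CK\theta_k^4 .$$

Restricting the junctions to within $K^{-1/2}$ of $s$, and using (3),

$$\mathbb EV(s,s)\le bf_k(0)+CK\theta_k^4+C\ln K .$$

Here $1-\cos\gamma\ge2\theta_{k+1}^2$, so the error terms are at most $C\theta_k^2K(1-\cos\gamma)$. Subtracting and multiplying by $m$ proves (a).

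### D. Healing of rare regions

Assume the Proposition at all levels below $N\ge1$. We prove (c) at level $N$.

Let $k_1$ be the first level with $K_{k_1}\ge K_N^\eta$. For large $J$ we have $k_1<N$. Call the non-tame $k_1$-blocks *defects*. There are at most $K_N^2$ blocks at this level, and each is independently a defect with probability at most $K_N^{-\eta A}\le K_N^{-4}$. There are thus more than $A$ defects with probability at most $K_N^{-2A-2}$.

*The repaired system.* Replace the fields in each defect by an independent sample conditioned to be tame. The repaired fields have the original law conditioned on the absence of defects. Their density with respect to the original law is therefore at most 2.

By Lemma 1, all repaired blocks of levels $k_1$ to $N$ are calm, except with probability $4K_N^{-A-2}$. Hence, outside an event of probability at most $K_N^{-A}$:

* there are at most $A$ defects;
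* all repaired blocks of levels $k_1$ to $N$ are calm;
* the original $N$-block is calm.

Assume these three properties. By Lemma 3, all these repaired blocks are tame, and the repaired energy satisfies $\|W_N^*\|_{p,N}\le\delta\Gamma_N/2$. If $k_1=0$, there are no defects and we are done.

Otherwise $K_{k_1}\le K_N^{2\eta}$. By (5) at level $k_1$ and the second bound of Lemma 3, a single $X=K_N^{C\eta}$ serves for all repaired blocks of levels at least $k_1$.

*The effect of the defects.* For each block of level $k\ge k_1$, let $B=W-W^*$. At each level, at most $A$ of these functions are non-zero. Put $S_q(k)=\sum\|B\|_{q,k}$, summed over all $k$-blocks. Only the fields inside defects were changed, so

$$S_0(k)\le\sum\sup|B|\le2AHb^{dk_1}\le K_N^{5\eta}.$$

Let $k_2$ be the first level with $K_{k_2}\ge K_N^{10\eta}$. Then $K_{k_2}\le K_N^{11\eta}$, and (5) gives $S_q(k_2)\le K_N^{C\eta}$ for $q\le p$.

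For $k\ge k_2$, (4) gives $\sup|B|\le K_k\theta_k^4$, so Lemma 4 applies. Summing (9) over the affected strands,

$$S_q(k+1)\le\sqrt\lambda\,S_q(k)+CAX^q\Big(1+\sum_{r<q}S_r(k)\Big)^q .$$

This system is triangular in $q$ and contracting on its diagonal. For large $J$ we have $CA\le K_N^\eta$. Induction on $q$ gives $S_q(k)\le K_N^{C\eta}$ for $k_2\le k\le N$ and $q\le p$, with $C$ independent of $\eta$.

Fix $\eta\le1/20$ so that this exponent is at most $1/4$. Since $\Gamma_N\ge K_N^{1/2}$,

$$\|W_N\|_{p,N}\le\tfrac12\delta\Gamma_N+K_N^{1/4}\le\delta\Gamma_N$$

in every chart. The $N$-block is tame, which completes the proof of the Proposition. ∎

## IV. Phase Diagrams and the Absence of Reentrant Ferromagnetism in $d\le4$

### A. Long-range order in $d>4$

*Proof of Theorem 1.* The claims about $f_N$ and $W_N$ follow from (a), (3), and Lemma 1, for small $\theta$.

Fix a site $i$. At each level, at most one strand contains $i$ in its interior. By Lemma 1, with probability at least $1-C/J$, the whole lattice and all blocks forming these strands are calm.

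On this event, condition on the left end spin and center the chart there. By (a), (3), and calmness, the right end spin lies in the cap of radius $\theta_N$, except with negligible Gibbs probability.

Now descend through the strands containing $i$. If the ends of a strand of $k$-blocks lie in the cap of radius $\theta_{k+1}$, the Markov property and Lemma 2 put its junctions in the cap of radius $\theta_k$. This fails with probability at most $1/K_k$.

Hence $s_i$ lies in the cap of radius $\theta$ around the left end spin, except with total probability $C/J$. The same holds for $s_j$, so $\mathbb E\langle s_i\cdot s_j\rangle\ge1-C\theta^2-C/J$. ∎

### B. No ferromagnetic order in $d\le4$

*Proof of Theorem 2.* We may assume $N\ge16$. Put $\ell=2\lfloor N/16\rfloor$ and $\mu=Jb^{-2\ell}$. Choose orthonormal vectors $e,e'$, and add a uniform field $\mu e$ on $\Lambda$. Thermal covariances are written $\langle\,\cdot\,;\cdot\,\rangle$. Note that $c'b^{dN}\le|\Lambda|\le b^{dN}$.

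*Modified spins.* Let $i\in\Lambda$ carry $r\ge2$ fields, and let $P_a$ be the projection orthogonal to the $a$th field. For $0<\epsilon\le1$ define

$$\bar P_i=r^{-1}\sum_aP_a,\qquad\Omega_i=\bar P_i(\bar P_i+\epsilon)^{-1},\qquad\tau_i=\Omega_is_i .$$

Then $|\tau_i|\le1$, and $\tau_i$ rotates as a vector when $s_i$ and its fields are rotated together.

If two fields make an angle $\vartheta$, the lowest eigenvalue of $(P_a+P_{a'})/2$ is $(1-|\cos\vartheta|)/2$. The lowest eigenvalue of $\bar P_i$ is at least the average of these numbers over pairs. Since $\vartheta$ has a bounded density, Jensen's inequality gives

$$\mathbb E\|I-\Omega_i\|\le C\sqrt\epsilon.\tag{11}$$

For $i,j\in\Lambda$ define

$$a_i=\mathbb E\langle\tau_i\cdot e\rangle,\qquad\chi_{ij}=\mathbb E\langle\tau_i\cdot e';\tau_j\cdot e'\rangle .$$

We bound $\operatorname{tr}\chi^2$ from above and from below.

*Upper bound.* Let $\partial_j$ be the derivative along the flow that moves the $a$th field at $j$ with velocity $r^{-1}P_a(\bar P_j+\epsilon)^{-1}e'$. These velocities are tangent to the spheres on which the fields lie, and they sum to $\Omega_je'$. Hence

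$$\mathbb E\,\partial_j\langle\tau_i\cdot e'\rangle=\chi_{ij}+\delta_{ij}\,O(H^{-1}\epsilon^{-2}),$$

where the last term comes from differentiating $\Omega_j$.

Integration by parts gives $\mathbb E\,\partial_jF=\mathbb E\rho_jF$, where $-\rho_j$ is the divergence of the flow. The $\rho_j$ are independent, centered, and bounded by $CH^{-1}\epsilon^{-2}$. Apply Bessel's inequality to $F=\langle\tau_i\cdot e'\rangle$ and sum over $i$:

$$\operatorname{tr}\chi^2\le Cb^{dN}H^{-2}\epsilon^{-4}.\tag{12}$$

*Lower bound.* Let $R_t$ be the rotation by angle $t$ from $e$ toward $e'$. For a function $\varphi$ on the sites, replace $s_i$ by $R_{t\varphi_i}s_i$ in the exchange and uniform-field terms only. A change of variables in the spins and random fields shows that $\mathbb E\ln Z_t$ and $\mathbb E\langle R_{t\varphi_i}\tau_i\rangle_t$ do not depend on $t$.

Let $I_\varphi=\partial_t(\beta\mathcal H_t)|_{t=0}$, which is linear in $\varphi$. Differentiating the first quantity twice and the second once gives

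$$\mathbb E\langle I_\varphi;I_\varphi\rangle\le J\mathcal E(\varphi)+\mu\sum_i\varphi_i^2,\qquad\mathbb E\langle\tau_i\cdot e';I_\varphi\rangle=\varphi_ia_i,\tag{13}$$

where $\mathcal E(\varphi)=\sum_{\langle ij\rangle}(\varphi_i-\varphi_j)^2$.

For a strand $\alpha$ of $k$-blocks, with $\ell/2\le k<\ell$, define $\varphi_\alpha$ as follows. It equals 1 at the junctions and 0 at the ends of the strand and outside it. On each $k$-block it is affine in the distance from the left end. Then $J\mathcal E(\varphi_\alpha)=2K_k$.

These functions are mutually $\mathcal E$-orthogonal. At equal levels they vary on disjoint sets of bonds. At different levels, the finer function is supported inside a block on whose interior the coarser one is harmonic. Harmonicity holds because each interior site has equally many incoming and outgoing bonds.

Any linear combination $\varphi$ of them vanishes at the ends of all $\ell$-blocks. Each $\ell$-block splits into bond-disjoint end-to-end paths of length $b^\ell$, so $\sum_i\varphi_i^2\le b^{2\ell}\mathcal E(\varphi)$. By (13), for every vector $w$,

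$$w^T\chi w\ge2\sum_{i\in\Lambda}w_i\varphi_ia_i-2J\mathcal E(\varphi).$$

Put $g_\alpha=(a_i\varphi_\alpha(i))_{i\in\Lambda}$ and let $k(\alpha)$ be the level of the blocks in $\alpha$. Optimizing over $\varphi$ gives the matrix inequality $\chi\ge\sum_\alpha g_\alpha g_\alpha^T/4K_{k(\alpha)}$. Therefore

$$\operatorname{tr}\chi^2\ge\sum_\alpha\frac{|g_\alpha|^4}{16K_{k(\alpha)}^2}.\tag{14}$$

Let $\bar a=b^{-dN}\sum_{i\in\Lambda}|a_i|$, and suppose that $\bar a\ge4b^{-\ell/2}$. At a fixed level $k$, counting sites by their incoming bonds shows that $\sum_\alpha\varphi_\alpha<\bar a/4$ on at most $(\bar a/4+b^{-k})b^{dN}$ sites of $\Lambda$. The other sites thus carry at least half of $\sum_i|a_i|$. By the Cauchy-Schwarz inequality,

$$\sum_{k(\alpha)=k}|g_\alpha|^2\ge\bar a^4b^{dN}/64 .$$

There are at most $b^{d(N-k)}$ strands at this level. A second use of Cauchy-Schwarz in (14) gives

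$$\operatorname{tr}\chi^2\ge c'\,\bar a^8b^{dN}J^{-2}S,\qquad S=\sum_{\ell/2\le k<\ell}b^{(4-d)k}.$$

Comparing with (12), we have in all cases

$$\bar a\le C\epsilon^{-1/2}(J^2/H^2S)^{1/8}+4b^{-\ell/2}.$$

Choose $\epsilon=\min\{1,(J^2/H^2S)^{1/8}\}$. With (11), this yields

$$\mathbb E\langle M_N\cdot e\rangle_\mu\le C(J^2/H^2S)^{1/16}+Cb^{-\ell/2}.\tag{15}$$

*Removing the uniform field.* Jensen's inequality gives

$$\mu|\Lambda|\,\langle|M_N\cdot e|\rangle_0\le\ln\frac{Z_\mu+Z_{-\mu}}{Z_0}.$$

The variables $\ln Z_{\pm\mu}$ have equal means. By McDiarmid's inequality, their standard deviations are at most $CHb^{dN/2}$. Convexity of $\ln Z_\mu$ in $\mu$ therefore gives

$$\mathbb E\langle|M_N\cdot e|\rangle_0\le\mathbb E\langle M_N\cdot e\rangle_\mu+\frac{C(1+H)}J\,b^{2\ell-dN/2}.$$

The last power of $b$ is at most $b^{-N/4}$. Finally, $S\ge b^{(4-d)\ell/2}$ for $d<4$, and $S=\ell/2$ for $d=4$. Insert (15) and sum over an orthonormal basis of vectors $e$. ∎

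All ten lattices of Ref. [9] have $d\le3$. For every $H>0$, their renormalized spins are thus unmagnetized at all temperatures. The reported reentrant ferromagnetic phase does not occur for these spins under the full recursion (2).

The spins removed in the first decimation are excluded from $M_N$ because a single field of fixed magnitude gives no radial variation, so that (11) fails. Suppose instead that independent fields are attached to both ends of every bond, as in Ref. [8]. Then every interior site carries at least two fields. Both proofs hold with changed constants, and Theorem 2 covers all interior sites.

## V. Conclusion

On diamond hierarchical lattices, the random-field model with $n\ge2$ spin components has lower-critical dimension exactly 4. A ferromagnetic phase with stiffness exponent $d-2$ exists whenever $m>b^3$. When $m\le b^3$, including the marginal case $d=4$, the renormalized spins have no magnetization in any non-zero random field.

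Two questions remain open here. The ordered region that we establish, $H/J\le c/\sqrt{\ln J}$, narrows logarithmically as the temperature $1/J$ tends to zero, so it decides neither ground-state order nor reentrance in $d>4$. In $d\le4$, Theorem 2 does not exclude glassy or algebraically ordered phases.
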